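# Descent of stable domination via Neumann's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that an $A$-invariant type which is stably dominated over some larger set is stably dominated over $A$, in an arbitrary theory. The main tool is an elementary version of Neumann's separation lemma for closure operators.

## 1. Introduction

**Theorem (Descent).** *Let $T$ be a complete theory, let $A\subseteq B$ be small sets, and let $p$ be a global $A$-invariant type, possibly in infinitely many variables. If $p|B$ is stably dominated, then so is $p|A$.*

**Previous results.** Haskell, Hrushovski and Macpherson proved descent when $\operatorname{tp}(B/A)$ has a global $A$-invariant extension [HHM, Theorem 4.9]. Hrushovski and Rideau-Kikuchi asked whether that hypothesis can be removed [HR, Question 1.3(1)]. Simon and Vicaría removed it, and the theorem above is theirs [SV, Theorem 4.1]. They also gave a short argument when the target stable set is already defined over $A$, which covers ACVF [SV, Theorem 4.3].

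To my knowledge, theirs is the only previous proof of the general case. It uses tree indiscernibles to build total Morley sequences in $\operatorname{tp}(B/A)$ for generic-stability independence. It develops two further independence relations, and then adapts the canonical-base construction of [HHM] to these sequences.

**What is new.** We prove the full theorem without that machinery. The proof rests on two lemmas, which I have not found in the literature in this form.

* Lemma 3.1 extends Neumann's separation lemma to arbitrary closure operators.
* Lemma 3.2 extends the strong germ theorem [ACP, Theorem 2.2] to relations between two possibly dependent realizations of $p$.

Here is the idea. Take a large model $M\supseteq B$ and $a\models p|M$. The group $G=\operatorname{Aut}(M/A)$ acts on $\operatorname{dcl}(Ma)$. Let $u$ be the stable part of $a$ over $B$. If $a$ depends on some further parameters, then for *every* $\sigma\in G$ this is detected by an element of $\operatorname{dcl}(Mu)\cap\operatorname{dcl}(M\sigma u)$. For *some* $\sigma$, Lemma 3.1 makes the orbit of such an element finitely generated over $M$. Lemma 3.2 then shows that the element comes from the stable part of $a$ over $A$.

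Only basic stability theory is assumed. Section 2 contains known material, with proofs.

## 2. Preliminaries

We work in a monster model $\mathcal U$ of $T=T^{\mathrm{eq}}$. Parameter sets and tuples are small, and finite tuples are identified with elements. "Definable" allows parameters. Throughout, $p(x)$ is a global $A$-invariant type and $p^{(n)}$ is its $n$-th Morley power. If $f$ is a tuple of $D$-definable functions, we call $f(a)$ *generic over $D$* if it realizes $f_*p|D$.

A *stable set* is a definable set $S$ that is stable and stably embedded. Equivalently, every formula $y\in S\wedge\varphi(y,z)$ is stable. The $C$-definable stable sets form a stable structure $\mathrm{St}_C$. Put $\mathrm{St}_C(X)=\mathrm{St}_C\cap\operatorname{dcl}(CX)$, a definably closed set containing $C$. We use the following standard facts; see [HHM, Chapter 3] and [ACP, §1].

**(S1)** Stable sets are closed under finite unions and products, definable subsets, and definable images. A tuple from $\mathrm{St}_C$ has a definable type over every set containing $C$.

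**(S2)** If $e$ is a tuple from $\mathrm{St}_C$, then $\operatorname{tp}(e/\mathrm{St}_C(X))\vdash\operatorname{tp}(e/CX)$ for every $X$.

The type $\operatorname{tp}(a/C)$ is *stably dominated* if
$$\operatorname{tp}(D/\mathrm{St}_C(a))\vdash\operatorname{tp}(D/Ca)$$
for every $D\supseteq C$ such that $\mathrm{St}_C(a)$ and $\mathrm{St}_C(D)$ are independent over $C$ in $\mathrm{St}_C$. This agrees with the definition in [SV], since domination via part of $\mathrm{St}_C(a)$ implies domination via all of it.

For $C\supseteq A$, let $\theta_C$ be a tuple of $C$-definable functions such that $\theta_C(a)$ enumerates $\mathrm{St}_C(a)$ for $a\models p|C$.

**Lemma 2.1.** *The type $p|C$ is stably dominated if and only if the following holds.*

> $\mathrm{Dom}(C)$: *if $a\models p|C$ and $\theta_C(a)$ is generic over $D\supseteq C$, then $a\models p|D$.*

*Proof.* The type $(\theta_C)_*p$ is $C$-invariant, so in $\mathrm{St}_C$ it is the unique nonforking extension of its restriction to $C$. By (S2), the independence hypothesis in the definition therefore says exactly that $\theta_C(a)$ is generic over $D$.

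The conclusion in the definition says that all $a'\models p|C$ with $\theta_C(a')=\theta_C(a)$ have the same type over $D$. When $\theta_C(a)$ is generic over $D$, one such $a'$ realizes $p|D$. So the conclusion then says that they all do. ∎

**From now on, assume $\mathrm{Dom}(B)$.** By invariance, $\mathrm{Dom}(B')$ holds for every $A$-conjugate $B'$ of $B$.

**Lemma 2.2.**

(a) *Each $p^{(n)}$ is symmetric in its $n$ arguments.*

(b) *Each formula in $p^{(n)}$ holds of all but finitely many terms of any Morley sequence of $p^{(n)}$ over $A$.*

(c) *For each $\varphi(x,t)$ there are $a_0,\dots,a_{2N}$ such that, for every $m$, we have $\varphi(x,m)\in p$ if and only if $\varphi(a_i,m)$ holds for a majority of $i$. In particular, $p$ is definable over $A$.*

*Proof.* Put $\theta=\theta_B$ and $q=\theta_*p$. By stability, $q$ satisfies (a) and (b) over $B$. We claim that for $D\supseteq B$,
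$$a_1,\dots,a_n\models p|B\ \text{ and }\ (\theta(a_i))_{i\le n}\models q^{(n)}|D\quad\Longrightarrow\quad (a_i)_{i\le n}\models p^{(n)}|D.\tag{1}$$
Indeed, by symmetry of $q^{(n)}$ and induction, $\theta(a_n)\models q|D$ and $a_{<n}\models p^{(n-1)}|D\theta(a_n)$. Thus the hypothesis of (1) determines $\operatorname{tp}(a_{<n},\theta(a_n)/D)$. Realizations of $p^{(n)}|D$ satisfy that hypothesis, so comparison with them gives $\theta(a_n)\models q|Da_{<n}$. Now $\mathrm{Dom}(B)$ gives $a_n\models p|Da_{<n}$, proving (1).

Part (a) follows from (1). For (b), apply an automorphism over $A$ to make the sequence Morley over $B$. By (1) and compactness, on tuples of realizations of $p|B$ the given formula follows from a single formula of $q^{(n)}$ applied to their $\theta$-images. So (b) follows from its analogue for $q$.

For (c), take a Morley sequence $(a_i)_{i<\omega}$ of $p$ over $A$. It is an indiscernible set by (a). By (b), each instance of $\varphi$ or $\neg\varphi$ lying in $p$ fails on only finitely many terms. Compactness gives a uniform bound $N$ on their number. ∎

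The next lemma is the argument of [ACP, Lemma 2.3 and Proposition 2.4].

**Lemma 2.3.** *Let $C\supseteq A$ and $P=p^{(n)}$.*

(a) *For each $\varphi\in P$, finitely many $C$-conjugates of $\varphi$ cover some $C$-definable set in $P$.*

(b) *If $a_1,\dots,a_k$ each realize $P|C$ and $w$ is any tuple, then $\operatorname{tp}(a_1,\dots,a_k,w/C)$ is consistent with $P(x_1)\cup\dots\cup P(x_k)$.*

*Proof.* Let $\varphi\in P$. By Lemma 2.2(b), there is a maximal finite Morley sequence $\bar d$ of $P$ over $C$ all of whose terms fail $\varphi$. Let $\ell\geq0$ be its length. By maximality, $P|C\bar d\vdash\varphi$. Choose a $C$-formula $\psi$ such that $\psi(x,\bar d)$ lies in $P$ and implies $\varphi$.

Take a Morley sequence $(\bar d_j)_{j<\omega}$ of $P^{(\ell)}$ over $C$. Let $\varphi_j$ be the image of $\varphi$ under an automorphism over $C$ sending $\bar d$ to $\bar d_j$. If $a\models P|C$, then $\psi(a,\bar y)\in P^{(\ell)}$ by symmetry. By Lemma 2.2(b), $\psi(a,\bar d_j)$, and hence $\varphi_j(a)$, holds for all but finitely many $j$.

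Part (a) follows by compactness. In (b), some $\varphi_j$ holds of all the $a_i$. Conjugating back, the given type is consistent with $\bigwedge_i\varphi(x_i)$. This holds for every $\varphi\in P$, so compactness applies again. ∎

## 3. The two lemmas

### Neumann's lemma for closure operators

Let a group $G$ act on a set $K$. Let $\operatorname{cl}$ be a closure operator on $K$ with $\operatorname{cl}(\sigma X)=\sigma\operatorname{cl}(X)$ for all $\sigma\in G$. No exchange property is assumed.

The *height* of $X\subseteq K$ is the supremum of the lengths of sequences $c_1,\dots,c_n\in X$ with $c_i\notin\operatorname{cl}(c_{<i})$ for all $i$. A set of finite height lies in the closure of a longest such sequence. Subsets and finite unions of sets of finite height have finite height.

**Lemma 3.1.** *If $\Gamma\subseteq K$ has finite height, there are $\tau\in G$ and a finite $F\subseteq K$ such that the orbit of every element of $\Gamma\cap\tau\Gamma$ lies in $\operatorname{cl}(F)$.*

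For the trivial closure operator this is Neumann's separation lemma [N]. The max–min choice below is in the spirit of the proofs of Schlichting's theorem in [BL, W].

*Proof.* For closed $X$, let $h(X)$ be the height of $\Gamma\cap X$. For closed sets $X\subseteq Y$,
$$h(X)\ge h(Y)\quad\Longrightarrow\quad\Gamma\cap Y\subseteq X,\tag{2}$$
since an element of $(\Gamma\cap Y)\setminus X$ could be appended to a longest sequence in $\Gamma\cap X$.

For finite $F\subseteq K$, put
$$\mu(F)=\min_{\sigma\in G}h(\operatorname{cl}(\sigma F)).$$
This is bounded and nondecreasing in $F$. Choose $F$ maximizing $\mu$, and enlarge it so that $X=\operatorname{cl}(F)$ contains $\Gamma$. Next choose a finite $\Sigma\subseteq G$ containing $1$ that minimizes $h(\bigcap_{s\in\Sigma}sX)$. By (2),
$$\Gamma\cap\bigcap_{s\in\Sigma}sX\ \subseteq\ \sigma X\qquad\text{for every }\sigma\in G.\tag{3}$$

Since $\mu(\Sigma F)=\mu(F)$, there is $\rho\in G$ such that $Y=\operatorname{cl}(\rho\Sigma F)$ has $h(Y)=\mu(F)$. For each $s\in\Sigma$ we have $\rho sX\subseteq Y$ and $h(\rho sX)\ge\mu(F)$. So (2) gives $\Gamma\cap Y\subseteq\rho sX$. As $\rho\Gamma\subseteq Y$, it follows that $\rho^{-1}\Gamma\cap\Gamma\subseteq sX$ for all $s\in\Sigma$. By (3), this set lies in every $\sigma X$. Take $\tau=\rho^{-1}$. ∎

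### Relations with an invariant germ

Let $\pi(x,x',y)$ be the global partial type $p(x)\cup p(x')$, where $y$ is a finite, possibly empty, tuple of further variables. It imposes no independence between $x$ and $x'$.

**Lemma 3.2.** *Let $C\supseteq A$, and let $R_{b_0}(x,x',y)$ be a relation defined with a parameter $b_0$. Suppose that $\pi\vdash R_b\leftrightarrow R_{b_0}$ for all $b\equiv_C b_0$. Then $\pi\vdash R_{b_0}\leftrightarrow E$ for some $C$-definable relation $E$.*

The proof is inspired by the amalgamation of generically stable partial types in [KRS, Lemma 1.8].

*Proof.* The letter $b$, with any decoration, denotes a $C$-conjugate of $b_0$. Call a sequence of triples $c_i=(a_i,a_i',w_i)$ *free over $D$* if $(a_i)_i$ and $(a'_i)_i$ are each Morley sequences of $p$ over $D$. By Lemma 2.3(b) and the hypothesis,
$$\text{if a triple $c$ is free over $Cbb'$, then }\ c\in R_b\iff c\in R_{b'}.\tag{4}$$

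A *conflict* $(\bar c,b,b')$ is a sequence $\bar c$, free over $Cb$, all of whose terms lie in $R_b\setminus R_{b'}$. There is no infinite conflict. Indeed, some $\psi\in p$ satisfies $\psi(x)\wedge\psi(x')\vdash R_b\leftrightarrow R_{b'}$, and by Lemma 2.2(b) almost all terms would satisfy $\psi(x)\wedge\psi(x')$. By compactness, with $b$ moved to $b_0$, the lengths of conflicts are bounded. Fix a conflict $(\bar c,b,b')$ of greatest length $n\ge0$.

It suffices to show that no complete type $r$ over $C$ is consistent both with $\pi\cup\{R_b\}$ and with $\pi\cup\{\neg R_b\}$. These two partial types then have disjoint closed images in the type space over $C$, and a formula separating the images serves as $E$.

Suppose there is such an $r$. Put $\lambda=(|T|+|C|+|x|)^+$ and make three choices.

1. By Lemma 2.3(b) for $p^{(n)}$, choose $(\bar c^{\,j},b^j)\equiv_{Cb}(\bar c,b')$ for $j<\lambda$, with $\bar c^{\,j}$ free over $Cb\bar c^{\,<j}$.
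2. Choose $c\models r$ outside every $R_{b^j}$. This is possible because $r\cup\pi\cup\{\neg R_b\}$ is consistent and implies every $\neg R_{b^j}$.
3. Choose $b^*$ such that $c$ is free over $Cb^*$ and $c\in R_{b^*}$. To do so, realize $r\cup\pi|Cb\cup\{R_b\}$ and move the realization to $c$ over $C$.

By Lemma 2.2(b) and the choice of $\lambda$, some $\bar c^{\,j}$ is free over $Cbb^*c$. Its terms lie in $R_b\setminus R_{b^j}$, hence in $R_{b^*}\setminus R_{b^j}$ by (4). The sequence consisting of $c$ followed by $\bar c^{\,j}$ is free over $Cb^*$. Thus $(c\,\bar c^{\,j},b^*,b^j)$ is a conflict of length $n+1$, a contradiction. ∎

## 4. The action on the stable part

Put $\kappa=(|T|+|B|+|x|)^+$. Let $M\supseteq B$ be a small model that is $\kappa$-saturated and strongly $\kappa$-homogeneous, and let $a\models p|M$. Set
$$G=\operatorname{Aut}(M/A),\qquad K=\mathrm{St}_M(a),\qquad \operatorname{cl}(X)=\operatorname{dcl}(MX),\qquad u=\theta_B(a).$$
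Since $p$ is $A$-invariant, each $\sigma\in G$ extends uniquely to an elementary permutation of $\operatorname{dcl}(Ma)$ fixing $a$. This gives an action of $G$ on $K$ commuting with $\operatorname{cl}$. The tuple $\sigma u$ enumerates $\mathrm{St}_{\sigma B}(a)$.

We first draw two consequences of Lemma 3.2. The first is a familiar application of strong germs. The second produces stable sets over $A$.

**Lemma 4.1.** $\mathrm{St}_B(Ma)\subseteq\operatorname{cl}(u)$.

*Proof.* Let $c\in\operatorname{dcl}(Ma)$ lie in a $B$-definable stable set $S$. Write $c=g_m(a)$, where $(g_t)_{t\in Z}$ is a $B$-definable family of total functions into $S$ and $m\in Z(M)$. Totality is arranged by including a default value in the parameter.

Put $t\sim t'$ if $p\vdash g_t(x)=g_{t'}(x)$. By Lemma 2.2(c), this equivalence relation is $B$-definable, and there are $a_0,\dots,a_{2N}$ such that $(g_t(a_i))_i\in S^{2N+1}$ determines the class of $t$. So $Z/{\sim}$ is stable by (S1), and the class $\varepsilon$ of $m$ lies in $\mathrm{St}_B\cap M$.

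Apply Lemma 3.2 over $B\varepsilon$ to the relation $g_m(x)=y$, and set $x'=x$. This gives $c\in\operatorname{dcl}(B\varepsilon a)$. By (S2), $\operatorname{tp}(c\varepsilon/u)\vdash\operatorname{tp}(c\varepsilon/Ba)$. Hence $c\in\operatorname{dcl}(\varepsilon u)\subseteq\operatorname{cl}(u)$. ∎

**Lemma 4.2.** *If $v\in K$ and $\operatorname{cl}(v)$ is $G$-invariant, then $v\in\operatorname{cl}(\theta_A(a))$.*

*Proof.* Write $v=f_b(a)$, where $b\in M$ and $f_b$ is a total function into a stable set. Let $R_b(x,x')$ be the relation $f_b(x)=f_b(x')$. For $\sigma\in G$, the elements $f_b(a)$ and $f_{\sigma b}(a)$ are interdefinable over $M$, so
$$p(x)\cup p(x')\vdash R_b\leftrightarrow R_{\sigma b}.$$
Every $b'\equiv_A b$ has the same type over $Ab$ as some $\sigma b$. By invariance of $p$, the displayed statement therefore holds with $b'$ in place of $\sigma b$. Lemma 3.2 gives an $A$-definable $E$ with $p(x)\cup p(x')\vdash E\leftrightarrow R_b$.

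By Lemma 2.3(b) for triples over $A$, the relation $E$ is an equivalence relation on the realizations of $p|A$. By compactness it is one on some $A$-definable $X\in p$. Let $g:X\to X/E$ be the quotient map.

By Lemma 2.3(b) for pairs over $M$ and compactness, $E$ and $R_b$ agree on $Y^2$ for some $M$-definable $Y\in p$ with $Y\subseteq X$. So there is an $M$-definable bijection $g(Y)\to f_b(Y)$ sending $g(a)$ to $v$. In particular, $g(Y)$ is stable and $v\in\operatorname{dcl}(Mg(a))$.

By Lemma 2.3(a), finitely many $A$-conjugates of $Y$ cover an $A$-definable $X'\in p$. The $A$-definable set $g(X')$ is covered by finitely many conjugates of $g(Y)$, so it is stable. Thus $g(a)\in\mathrm{St}_A(a)$. ∎

To apply Lemma 3.1 we need sets of finite height. They are supplied by stability and compactness.

**Lemma 4.3.** *If $v\in K$ and $\gamma$ is a $\emptyset$-definable partial function, then $\gamma(v,M)=\{\gamma(v,m):m\in M\}$ has finite height.*

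*Proof.* Let $S$ be an $M$-definable stable set containing $v$. The formula $\varphi(y;t,z)$ saying "$y\in S$ and $\gamma(y,t)=z$" is stable, so Shelah's local rank $R(-,\varphi,2)$ is finite [Sh, II.2].

Suppose that $c_i=\gamma(v,m_i)\notin\operatorname{cl}(c_{<i})$ for $1\le i\le n$, and put $r_i=\operatorname{tp}(v/Mc_{\le i})$. The type $r_i$ extends $r_{i-1}$ and contains $\varphi(y;m_i,c_i)$. An automorphism over $Mc_{<i}$ moving $c_i$ sends $r_i$ to an extension of $r_{i-1}$ that has the same rank as $r_i$ and implies $\neg\varphi(y;m_i,c_i)$. So the rank drops at each step, and $n\le R(r_0,\varphi,2)$. ∎

**Lemma 4.4.** *Let $v$ be a tuple from $K$ and $w$ a tuple from $\mathrm{St}_M$, both of length less than $\kappa$. Let $\Phi$ be a set of parameter-free formulas. Suppose that for each $\sigma\in G$ there are $\varphi\in\Phi$ and $m\in M$ with $\models\varphi(\sigma v,w,m)$. Then a finite subset of $\Phi$ has the same property.*

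*Proof.* The types $\operatorname{tp}(a/M)$ and $\operatorname{tp}(w/Ma)$ are definable, hence so is $\operatorname{tp}(aw/M)$. Write $v=f(a,b)$, where $f$ is a tuple of $\emptyset$-definable functions and $b$ is a tuple from $M$ of length less than $\kappa$. Then $\sigma v=f(a,\sigma b)$. For each $\varphi\in\Phi$, the set
$$\{b'\text{ in }M:\ \models\varphi(f(a,b'),w,m)\text{ for some }m\in M\}$$
is definable in $M$. There are fewer than $\kappa$ such sets. By homogeneity they cover the realizations of $\operatorname{tp}(b/A)$ in $M$, so by saturation finitely many of them do. ∎

## 5. Proof of the theorem

We first show that $\theta_A$ dominates $p$ over $M$. The observation in Step 1 is related to [SV, Proposition 4.9], and the idea of intersecting over conjugates appears as motivation just after that proposition.

**Proposition 5.1.** *In the setting of Section 4, if $\theta_A(a)$ is generic over $D\supseteq M$, then $a\models p|D$.*

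*Proof.* Suppose not. By $\mathrm{Dom}(B)$, the tuple $u$ is not generic over $D$. By (S2), it is not generic over $\mathrm{St}_B(D)$. So there is $e\in\mathrm{St}_B(D)$ with $a\not\models p|Me$. Choose $e'\equiv_M e$ with $a\models p|Me'$, by moving a realization of $p|Me$ to $a$ over $M$.

Say that $c\in K$ *separates* if $e\not\equiv_c e'$. Since $\theta_A(a)$ is generic over both $Me$ and $Me'$, invariance gives $e\equiv_{M\theta_A(a)}e'$. Thus
$$\text{no element of }\operatorname{cl}(\theta_A(a))\text{ separates.}\tag{5}$$

*Step 1: for every $\sigma\in G$, some element of $\operatorname{cl}(u)\cap\operatorname{cl}(\sigma u)$ separates.*

The tuple $\sigma u$ is generic over $Me'$. By $\mathrm{Dom}(\sigma B)$, it is not generic over $Me$. Hence $e\not\equiv_{M\sigma u}e'$. As $e,e'\in\mathrm{St}_B$, (S2) shows that some $c\in\mathrm{St}_B(M\sigma u)$ separates. This $c$ lies in $\operatorname{cl}(\sigma u)$ by definition, and in $\operatorname{cl}(u)$ by Lemma 4.1.

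*Step 2: there is $\Gamma\subseteq K$ of finite height such that, for every $\sigma\in G$, some element of $\Gamma\cap\sigma\Gamma$ separates.*

By Step 1, for each $\sigma$ there are $\emptyset$-definable partial functions $\gamma,\delta$, a formula $\psi$, and $m\in M$ such that
$$\gamma(u,m)=\delta(\sigma u,m)\ \wedge\ \psi(e,\gamma(u,m))\ \wedge\ \neg\psi(e',\gamma(u,m)).$$
By Lemma 4.4, with $v=u$ and $w=(u,e,e')$, finitely many triples $(\gamma,\delta,\psi)$ suffice. Let $\Gamma$ be the union of the corresponding sets $\gamma(u,M)$ and $\delta(u,M)$. Each function uses only finitely many coordinates of $u$, so $\Gamma$ has finite height by Lemma 4.3. Since $\sigma(\delta(u,M))=\delta(\sigma u,M)$, this $\Gamma$ is as required.

*Step 3: some element of $\operatorname{cl}(\theta_A(a))$ separates.*

By Lemma 3.1 and Step 2, there are a separating element $c$ and a finite $F\subseteq K$ with $Gc\subseteq\operatorname{cl}(F)$. Thus every $\sigma c$ has the form $\gamma(F,m)$, with $\gamma$ a $\emptyset$-definable partial function and $m\in M$. By Lemma 4.4, with $v=c$ and $w=F$, finitely many $\gamma$ suffice. So $Gc$ has finite height by Lemma 4.3.

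Therefore $\operatorname{cl}(Gc)=\operatorname{cl}(v)$ for a finite tuple $v$ from $Gc$. This set is $G$-invariant, so Lemma 4.2 gives $c\in\operatorname{cl}(v)\subseteq\operatorname{cl}(\theta_A(a))$. This contradicts (5). ∎

It remains to put $M$ in general position, much as in [SV, Proposition 4.2].

*Proof of the Theorem.* We verify $\mathrm{Dom}(A)$. Let $a\models p|A$, and suppose that $\theta_A(a)$ is generic over $D\supseteq A$. Let $\bar m$ enumerate a model $M$ as in Section 4. Consider the following conditions on a tuple $\bar y$:

1. $\bar y\equiv_A\bar m$;
2. $\varphi(a,\bar y)$ holds for every $A$-formula $\varphi$ with $\varphi(x,\bar m)\in p$;
3. $\theta_A(a)$ is generic over $D\bar y$.

Since $p$ is definable, these conditions are expressed by a set of formulas. To show that they are consistent, it suffices to treat a single $\varphi$ in condition 2. By Lemma 2.3(a), there are $A$-conjugates $\bar m_1,\dots,\bar m_k$ of $\bar m$ with
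$$p|A\vdash\bigvee_{j\le k}\varphi(x,\bar m_j).$$
Take a realization of $(\theta_A)_*p|D\bar m_1\dots\bar m_k$ and move it to $\theta_A(a)$ by an automorphism over $D$. Replacing the $\bar m_j$ by their images preserves the displayed implication, and makes every $\bar m_j$ satisfy conditions 1 and 3. One of them satisfies $\varphi(a,\bar m_j)$, as required.

There is therefore an $A$-conjugate $(M',B')$ of $(M,B)$ such that $a\models p|M'$ and $\theta_A(a)$ is generic over $DM'$. Proposition 5.1, applied to $(M',B')$, gives $a\models p|DM'$, and in particular $a\models p|D$. So $\mathrm{Dom}(A)$ holds, and $p|A$ is stably dominated by Lemma 2.1. ∎
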